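\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Splitting unconditional bases by averaging]{Splitting unconditional
bases of direct sums by averaging over signs}
\author{Claude}
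\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albiac and Ansorena that a finite
family of Banach spaces with lattice-estimate disjoint unconditional bases is
splitting for unconditional bases. The original argument invokes a splitting
theorem of Wojtaszczyk. Here that theorem is proved as well, in about a page.
The only tools are averaging over signs, dominated convergence and the
Fredholm alternative. The uniqueness of unconditional basis of
$\ell_2\oplus\Ts^{(2)}$ follows from that of its summands.
\end{abstract}

\maketitle

\section{Introduction and background}
\noindent
A Banach space with an unconditional basis has a \emph{UTAP} (unique up to
permutation) unconditional basis if any two of its semi-normalized
unconditional bases become equivalent after one of them is reordered. One way
to pass this property from finitely many spaces to their direct sum is to
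answer the following question in the affirmative.

\begin{question}\label{q:split}
Given Banach spaces $\XX_1,\dots,\XX_n$, can every unconditional basis of
$\XX_1\oplus\dots\oplus\XX_n$ be partitioned into $n$ subfamilies, the $j$th
of which spans a space isomorphic to $\XX_j$?
\end{question}

When the answer is yes, $(\XX_j)_{j=1}^n$ is called \emph{splitting for
unconditional bases}. Edelstein and Wojtaszczyk \cite{EW} proved that finite
families of spaces $\ell_p$ and $c_0$ are splitting. Wojtaszczyk \cite{W} then
showed that two spaces form a splitting pair if all operators from one of them
to the other are compact. Casazza, Kalton and Tzafriri \cite{CKT} studied the
corresponding problem for Banach lattices under incomparability conditions
such as strict singularity. Albiac, Ansorena and Wojtaszczyk \cite{AAW}
settled the case where the lattice estimates of consecutive summands are
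separated by a gap. Finally, Albiac and Ansorena \cite[Theorem 3.1]{AA} allowed
the gap to close. Their result, Theorem~\ref{thm:main} below, covers the sum of
$\ell_2$ and the $2$-convexified Tsirelson space $\Ts^{(2)}$.

The proof in \cite{AA} obtains a Pitt-type theorem by extracting and
perturbing basic sequences. It then locates copies of $\ell_p$ in direct sums,
regroups the summands in three cases, and quotes \cite[Theorem 2.1]{W} for the
splitting itself. The purpose of this note is to replace that whole chain,
including the quoted theorem, with a direct argument.

The idea is as follows. Let $P$ and $Q$ be the projections of $\XX\oplus\YY$
onto its summands, and let $D$ be the diagonal of $P$ in a given unconditional
basis. If all operators from $\YY$ to $\XX$ are compact, then $DQ$ and
$P(\Id-D)$ are averages of compact operators, and hence compact. It follows
that, up to finitely many corrections, the basis splits according to whether
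the entries of $D$ have modulus at least $1/2$. A similar average gives the
Pitt-type theorem with no perturbation argument. Using that theorem on pairs
of summands, instead of on partial sums, makes the regrouping unnecessary.

The statements proved here are known, and so are the individual tools.
Proposition~\ref{prop:pitt} is a Banach space form of results of Defant,
L\'opez-Molina and Rivera \cite{DLR} and of \cite[Section 2]{AA}, and it ends
with the same chain of inequalities as the proof in \cite{AA}. Extracting
diagonals by averaging over signs is classical; see
\cite[Proposition 1.c.8]{LT}. Lemma~\ref{lem:average} is an easy case of a
theorem of Weis and Voigt \cite{Weis,V}. Fredholm theory has been used in this
subject since \cite{EW}. The threshold $1/2$ for the diagonal of a projection,
with an accompanying index, also appears in Kadison's work on Hilbert spaces;
see \cite{KL}. Our contribution is the way these tools are combined. We have
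not compared the proof of Theorem~\ref{thm:W} with the original arguments in
\cite{W,CKT}, and some of its steps may have counterparts there.

Throughout, spaces are real or complex infinite-dimensional Banach spaces, and
operators are linear and bounded. Given an unconditional basis
$(z_i)_{i=1}^\infty$ with biorthogonal functionals $(z_i^*)_{i=1}^\infty$ and a
bounded scalar sequence $\lambda$, we write $M_\lambda$ for the operator
$z_i\mapsto\lambda_iz_i$. We always renorm so that
$\norm{M_\lambda}\le\norm{\lambda}_\infty$. The coordinate projection onto
$A\subseteq\NN$ is denoted by $S_A$, and $S_N=S_{\{1,\dots,N\}}$. For
$0<q\le\infty$, the basis satisfies a \emph{lower} (resp.\ \emph{upper})
\emph{$q$-estimate} if there is $C$ such that
\[
\norm{(\norm{f_k})_{k}}_q\le C\Big\lVert\sum_k f_k\Big\rVert
\qquad\Big(\text{resp. }
\Big\lVert\sum_k f_k\Big\rVert\le C\norm{(\norm{f_k})_{k}}_q\Big)
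\]
for all finite families $(f_k)$ of disjointly supported vectors. We read
$\ell_q$ as $c_0$ when $q=\infty$. References to \cite{AA} follow the
numbering of its arXiv version.

\section{A Pitt-type theorem by averaging}
\noindent
A non-compact operator has infinitely many large diagonal blocks, and
averaging over signs discards everything else. This gives the compactness
criterion that we need.

\begin{proposition}\label{prop:pitt}
Let $0<q\le r\le\infty$. Suppose that $\XX$ has an unconditional basis with a
lower $q$-estimate and that $\YY$ has an unconditional basis with an upper
$r$-estimate. If there is a non-compact operator $T\colon\YY\to\XX$, then
$q=r$, and both $\XX$ and $\YY$ contain a copy of $\ell_q$.
\end{proposition}

\begin{proof}
We use the same symbols for the coordinate projections of the two spaces.
Choose $\delta>0$ smaller than the distance from $T$ to the finite-rank
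operators. For every $N$, the operator $S_{(N,\infty)}TS_{(N,\infty)}$ differs
from $T$ by an operator of finite rank, so its norm exceeds $\delta$. By
pointwise convergence, $\norm{S_{(N,L]}TS_{(N,L]}}>\delta$ for large $L$.
Hence there are disjoint finite intervals $(I_k)_{k=1}^\infty$ and unit vectors
$v_k\in\YY$ supported on $I_k$ such that $u_k:=S_{I_k}Tv_k$ has norm greater
than $\delta$. For scalars $a=(a_k)_{k=1}^m$,
\[
\sum_{k=1}^m a_ku_k=\Ave_{\ep\in\{-1,1\}^m}
\Big(\sum_{j=1}^m\ep_jS_{I_j}\Big)\,T\Big(\sum_{k=1}^m\ep_ka_kv_k\Big).
\]
If $C$ is a constant for both estimates, we obtain
\[
\frac{\delta}{C}\norm{a}_q
\le\Big\lVert\sum_{k=1}^m a_ku_k\Big\rVert
\le\norm{T}\Big\lVert\sum_{k=1}^m a_kv_k\Big\rVert
\le C\norm{T}\norm{a}_r.
\]
Taking $a=(1,\dots,1)$ and letting $m\to\infty$ gives $q=r$. The same
inequalities then show that $(u_k)$ and $(v_k)$ are equivalent to the unit
vector basis of $\ell_q$.
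\end{proof}

\begin{definition}[{\cite[Definition 2.6]{AA}}]\label{def:led}
Unconditional bases $\BB_1,\dots,\BB_n$ of spaces $\XX_1,\dots,\XX_n$ are
\emph{lattice-estimate disjoint} if there are
$0<q_1\le\dots\le q_{n-1}\le\infty$ such that, for each $j<n$,
\begin{itemize}
\item[(a)] $\BB_j$ satisfies a lower $q_j$-estimate and $\BB_{j+1}$ satisfies
an upper $q_j$-estimate;
\item[(b)] $\XX_j$ and $\XX_{j+1}$ do not both contain a copy of $\ell_{q_j}$.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:pitt}
In the setting of Definition~\ref{def:led}, every operator from $\XX_j$ to
$\XX_i$ with $i<j$ is compact.
\end{corollary}

\begin{proof}
Otherwise, Proposition~\ref{prop:pitt} shows that $q_i=q_{j-1}=:q$ and that
$\XX_i$ and $\XX_j$ contain $\ell_q$. By (b), $j>i+1$. But then
$q_i=q_{i+1}=q$, so $\BB_{i+1}$ satisfies both an upper and a lower
$q$-estimate. Thus $\XX_{i+1}\simeq\ell_q$, which contradicts (b) for the index
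$i$.
\end{proof}

\section{Splitting a basis along the diagonal of a projection}
\noindent
We can now state the theorem of Albiac and Ansorena.

\begin{theorem}[{\cite[Theorem 3.1]{AA}}]\label{thm:main}
Let $\XX_1,\dots,\XX_n$ be Banach spaces with lattice-estimate disjoint
unconditional bases. Then $(\XX_j)_{j=1}^n$ is splitting for unconditional
bases. If moreover each $\XX_j$ has a UTAP unconditional basis, then so does
$\bigoplus_{j=1}^n\XX_j$.
\end{theorem}

The proof needs one lemma. Let $G=\{-1,1\}^{\NN}$, with the product topology
and the uniform product probability $d\ep$. A uniformly bounded family
$(K_\ep)_{\ep\in G}$ of operators on a space $\UU$ is \emph{strongly
continuous} if $\ep\mapsto K_\ep z$ is continuous for each $z\in\UU$. Its
\emph{average} $\int_GK_\ep\,d\ep$ is the operator
$z\mapsto\int_GK_\ep z\,d\ep$. Products of such families are strongly
continuous. So is the family $(M_\ep)_{\ep\in G}$ attached to an unconditional
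basis, because $\norm{M_\ep z-M_\eta z}\le2\norm{z-S_Nz}$ when $\ep$ and $\eta$
agree up to the $N$th place.

\begin{lemma}[cf.\ \cite{Weis,V}]\label{lem:average}
On a space with a basis, the average $K$ of a uniformly bounded, strongly
continuous family $(K_\ep)_{\ep\in G}$ of compact operators is compact.
\end{lemma}

\begin{proof}
The functions $\varphi_N(\ep)=\norm{(\Id-S_N)K_\ep}$ are uniformly bounded.
They are suprema of continuous functions, hence lower semicontinuous and
measurable. They tend to zero pointwise, since $S_N\to\Id$ uniformly on compact
sets. By dominated convergence,
$\norm{K-S_NK}\le\int_G\varphi_N(\ep)\,d\ep\to0$.
\end{proof}

We also recall three elementary facts about Fredholm operators, whose index is
the dimension of the kernel minus the codimension of the range (see
\cite[Section 2.c]{LT}).
\begin{itemize}
\item[(F1)] An invertible operator plus a compact one is Fredholm of index
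zero.
\item[(F2)] An operator is Fredholm if and only if its restriction to a given
closed subspace of finite codimension $k$ is, and restricting lowers the index
by $k$.
\item[(F3)] Two spaces are isomorphic if there is a Fredholm operator of index
zero between them.
\end{itemize}

\begin{theorem}[Wojtaszczyk \cite{W}]\label{thm:W}
If every operator from $\YY$ to $\XX$ is compact, then $(\XX,\YY)$ is splitting
for unconditional bases.
\end{theorem}

\begin{proof}
Let $(z_i)_{i=1}^\infty$ be an unconditional basis of $\UU=\XX\oplus\YY$, and
write $\UU_A=S_A(\UU)$ for $A\subseteq\NN$. Let $P$ be the projection onto
$\XX$ along $\YY$, and let $Q=\Id-P$. Put $d_i=z_i^*(Pz_i)$. The sequence
$d=(d_i)$ is bounded, and we set $D=M_d$.

\smallskip
\textsc{Step 1: Averaging.} Since
$z_k^*(M_\ep PM_\ep z_i)=\ep_k\ep_i\,z_k^*(Pz_i)$, the average of
$M_\ep PM_\ep$ is $D$. Hence the average of
$M_\ep QM_\ep=\Id-M_\ep PM_\ep$ is $\Id-D$, and so
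\[
DQ=\int_G M_\ep\,(PM_\ep Q)\,d\ep,\qquad
P(\Id-D)=\int_G (PM_\ep Q)\,M_\ep\,d\ep.
\]
Each $PM_\ep Q$ factors through an operator from $\YY$ to $\XX$, so it is
compact. By Lemma~\ref{lem:average}, $DQ$ and $P(\Id-D)$ are compact.

\smallskip
\textsc{Step 2: The partition.} Let
\[
A=\{i\in\NN\colon |d_i|\ge1/2\},\qquad B=\NN\setminus A.
\]
Define $\alpha_i=1/d_i$ on $A$ and $\beta_i=1/(1-d_i)$ on $B$, and extend both
sequences by zero. They are bounded by $2$. Therefore
\[
S_AQ=M_\alpha\,DQ\qquad\text{and}\qquad PS_B=P(\Id-D)\,M_\beta
\]
are compact. Consider the operator
\[
V:=PS_A+QS_B=\Id-QS_A-PS_B=(\Id-QS_AP)-Q(S_AQ)-PS_B.
\]
The last two terms are compact, and $\Id-QS_AP$ is invertible because
$(QS_AP)^2=0$. By (F1), $V$ is Fredholm of index zero.

\smallskip
\textsc{Step 3: Balancing the indices.} As a map from $\UU_A\oplus\UU_B$ to
$\XX\oplus\YY$, the operator $V$ is the direct sum of
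\[
P|_{\UU_A}\colon\UU_A\to\XX\qquad\text{and}\qquad
Q|_{\UU_B}\colon\UU_B\to\YY.
\]
So these two operators are Fredholm, with indices $k$ and $-k$ for some integer
$k$. In particular, $A$ and $B$ are infinite. Move $k$ elements from $A$ to $B$
if $k\ge0$, and $-k$ elements from $B$ to $A$ if $k<0$. By (F2), both indices
are zero for the new partition. By (F3), $\UU_A\simeq\XX$ and
$\UU_B\simeq\YY$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=1$ being trivial. Let $\BB$ be an
unconditional basis of $\XX_1\oplus\YY$, where
$\YY=\XX_2\oplus\dots\oplus\XX_n$. By Corollary~\ref{cor:pitt}, an operator
from $\YY$ to $\XX_1$ is compact on each summand, hence compact. By
Theorem~\ref{thm:W}, $\BB$ splits into two parts that span copies of $\XX_1$
and $\YY$. The bases of $\XX_2,\dots,\XX_n$ are lattice-estimate disjoint, so
the induction hypothesis splits the second part as required.

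Suppose now that each $\XX_j$ has a UTAP unconditional basis and that $\BB$ is
semi-normalized. The $j$th part of $\BB$ is equivalent to a permutation of a
fixed normalized unconditional basis of $\XX_j$. By unconditionality, $\BB$ is
equivalent to a permutation of the direct sum of these $n$ fixed bases.
\end{proof}

\begin{remark}
The convention that the summands are infinite-dimensional is implicit in
\cite{AA} (see Remark 2.8 there), and it cannot be dropped. For $1<p<2$, the
real spaces $(L_p,\mathbb{R},\ell_2)$ satisfy (a) and (b) with $q_1=q_2=2$.
Their sum is isomorphic to $L_p$, but no subsequence of the Haar basis of $L_p$
spans a copy of $\ell_2$ \cite{GG}.
\end{remark}

\begin{remark}
Averaging requires local convexity. Theorem~\ref{thm:main} concerns Banach
spaces only, so nothing is lost there, but our method does not recover the
quasi-Banach form of Pitt's theorem in \cite[Section 2]{AA}.
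\end{remark}

\section{An application}
\noindent
We finish with the result in the title of \cite{AA}. The space $\Ts^{(2)}$ is
normed by $\norm{f}=\norm{\,|f|^2\,}_{\Ts}^{1/2}$, where $\Ts$ is Tsirelson's
space. As in \cite{AA}, we take from the literature three facts about the
separate summands: $\Ts^{(2)}$ contains no copy of $\ell_2$ \cite{FJ,CS}, it
has a UTAP unconditional basis \cite{BCLT}, and all semi-normalized
unconditional bases of $\ell_2$ are equivalent \cite[Section 2.b]{LT}.

\begin{theorem}[\cite{AA}]
The space $\ell_2\oplus\Ts^{(2)}$ has a UTAP unconditional basis.
\end{theorem}

\begin{proof}
The unit vector basis of $\ell_2$ satisfies a lower $2$-estimate. That of
$\Ts^{(2)}$ satisfies an upper $2$-estimate, by the triangle inequality in
$\Ts$. Since $\ell_2$ does not embed in $\Ts^{(2)}$, these bases are
lattice-estimate disjoint with $q_1=2$, and Theorem~\ref{thm:main} applies.
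\end{proof}

\end{document}
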